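\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of the Rademacher--Gaussian tail comparison]{A short proof of the Rademacher--Gaussian tail comparison for complex and vector coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short elementary proof of the Rademacher--Gaussian tail comparison for complex coefficients due to Chasapis, Liu and Tkocz, with the constant $22$ in place of $3824$. One further argument gives the comparison in every dimension with the constant $46$, which confirms their conjecture.
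\end{abstract}

\maketitle

\section{Introduction}

Let $\e_1, \e_2, \dots$ be independent random signs, each uniform on $\{-1,1\}$, and let $g_1, g_2, \dots$ be independent $N(0,1)$ random variables. For vectors $v_1, \dots, v_n$ in the Euclidean space $(\R^d,|\cdot|)$, put
\[
S = \sum_{j=1}^n \e_jv_j, \qquad G = \sum_{j=1}^n g_jv_j.
\]
This note concerns the inequality
\begin{equation}\label{eq:RG}
\p{|S| \geq t} \leq C\,\p{|G| \geq t}, \qquad t > 0.
\end{equation}

Building on work of Eaton \cite{E1,E2}, Pinelis \cite{P94} obtained \eqref{eq:RG} with $C = 2e^3/9$ for $d=1$, and more generally when the Gram matrix of the $v_j$ is an orthogonal projection. For $d=1$, Bobkov, G\"otze and Houdr\'e \cite{BGH} gave an inductive proof, and Bentkus and Dzindzalieta \cite{BD} found the best constant, $3.17\ldots$.

The main theorem of Chasapis, Liu and Tkocz \cite[Theorem 1]{CLT} is that \eqref{eq:RG} holds with $C = 3824$ whenever the $v_j$ span a plane, which is the case of complex coefficients. They apply a moment comparison from \cite{P94} to the function $(|x|-u)_+^3$. To pass to tails, they show that the density of $|G|$ is log-concave on a half-line and bound it from below at one point. This density involves a Bessel function, and the proof of log-concavity requires N\aa sell's rational bounds for $I_1/I_0$ and the positivity of a polynomial of degree $14$. We know of no other proof of their theorem.

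We work with $|G|^2$ and the function $(|x|^2-u)_+^3$ instead. In the plane, $|G|^2$ is a mixture of exponential random variables, and the two tail estimates that we need can be read off from this fact. The density of $|G|$ and log-concavity play no part.

Section 2 states the results, Section 3 proves them, and Section 4 contains two remarks.

\section{Results}

\subsection{Complex coefficients}

The following statement contains \cite[Theorem 1]{CLT}.

\begin{theorem}\label{thm:plane}
If $v_1, \dots, v_n \in \R^d$ span a subspace of dimension at most $2$, then \eqref{eq:RG} holds with $C = 22$.
\end{theorem}

The entire proof is in Sections \ref{sec:aux} and \ref{sec:plane}. It uses only the inequalities of Jensen, Markov and Chebyshev. The general scheme, a moment comparison followed by Markov's inequality, is that of Eaton and Pinelis \cite{E2,P94,P98}, which \cite{CLT} also follows. What is new is the passage from moments to tails.

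\subsection{Higher dimensions}

It is conjectured in \cite[Section 4.2]{CLT} that no assumption on the span is needed. The same two lemmas, together with Pr\'ekopa's theorem, show that this is so.

\begin{theorem}\label{thm:all}
For all $d, n \geq 1$ and $v_1, \dots, v_n \in \R^d$, inequality \eqref{eq:RG} holds with $C = 46$.
\end{theorem}

Nayar and Tkocz \cite{NT} and Pinelis \cite{P16} proved a version of \eqref{eq:RG} for uniform random vectors on spheres with scalar weights. The question of matrix weights, also raised in \cite[Section 4.2]{CLT}, has the following answer.

\begin{corollary}\label{cor:matrix}
Let $\xi_1, \dots, \xi_n$ be independent and uniform on the unit sphere of $\R^d$, and let $Z_1, \dots, Z_n$ be independent $N(0,\frac1d\mathrm{Id})$ random vectors. For all real $d \times d$ matrices $A_1, \dots, A_n$ and all $t>0$,
\[
\p{\Big|\sum_{j=1}^n A_j\xi_j\Big| \geq t} \leq 46\,\p{\Big|\sum_{j=1}^n A_jZ_j\Big| \geq t}.
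\]
\end{corollary}

\section{Proofs}

Throughout, $x_+ = \max\{x,0\}$ and
\[
H(x) = \p{|G|^2 \geq x}.
\]
We may assume that some $v_j$ is nonzero. After rescaling, the covariance matrix of $G$ has eigenvalues $1 = \lambda_1 \geq \dots \geq \lambda_d \geq 0$, so $|G|^2$ is distributed as $\sum_{j=1}^d \lambda_jg_j^2$.

\subsection{Auxiliary results}\label{sec:aux}

The first lemma is a special case of Pinelis' comparison \cite[Theorem 2.3]{P94}. We include the classical convexity argument (see \cite{E1,P94}), which is very short for our test function.

\begin{lemma}\label{lm:moment}
For every $u \in \R$, we have $\E(|S|^2-u)_+^3 \leq \E(|G|^2-u)_+^3$.
\end{lemma}

\begin{proof}
Replace the $\e_j$ by the $g_j$ one at a time, conditioning on the other summands. It then suffices to show that $\E\varphi(\e_1) \leq \E\varphi(g_1)$ for $\varphi(z) = (|w+zv|^2-u)_+^3$, where $w, v \in \R^d$ and $v \neq 0$.

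Completing the square shows that $\varphi$ is a positive multiple of a translate of $(z^2-c)_+^3$ for some $c \in \R$. The second derivative of the latter function is
\[
6(z^2-c)_+^2 + 24z^2(z^2-c)_+,
\]
a convex nondecreasing function of $z^2$. So $\varphi''$ is convex, and the even convex function $\varphi''(z)+\varphi''(-z)$ is nondecreasing for $z \geq 0$. Therefore $\psi(y) = \frac12\big(\varphi(\sqrt y)+\varphi(-\sqrt y)\big)$ is convex on $[0,\infty)$, because
\[
\psi'(y) = \frac14\int_0^1 \big(\varphi''(r\sqrt y)+\varphi''(-r\sqrt y)\big)\,\dd r.
\]
By Jensen's inequality and symmetry, $\E\varphi(\e_1) = \psi(1) \leq \E\psi(g_1^2) = \E\varphi(g_1)$.
\end{proof}

By Markov's inequality and Lemma \ref{lm:moment}, for all $u \in \R$ and $a > 0$,
\begin{equation}\label{eq:markov}
a^3\,\p{|S|^2 \geq u+a} \leq \E(|G|^2-u)_+^3 = \int_0^\infty 3y^2H(u+y)\,\dd y.
\end{equation}

The second lemma rests on the exponential mixture mentioned in the introduction. This representation is known in communication theory; see \cite{RL}, and \cite{Cr} for $\lambda = 0$.

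\begin{lemma}\label{lm:tail}
Let $0 \leq \lambda \leq 1$ and $h(x) = \p{g_1^2+\lambda g_2^2 \geq x}$. Then
\[
h(x)h(y) \leq h(x+y) \leq e^{-y/2}h(x), \qquad x, y \geq 0.
\]
\end{lemma}

\begin{proof}
Write $(g_1,g_2) = (R\cos\Theta, R\sin\Theta)$ in polar coordinates. Then $R$ and $\Theta$ are independent and $\p{R^2 \geq x} = e^{-x/2}$. We have $g_1^2+\lambda g_2^2 = R^2W$, where $W = \cos^2\Theta+\lambda\sin^2\Theta$ lies in $(0,1]$ almost surely. Hence
\[
h(x) = \E e^{-x/(2W)}, \qquad x \geq 0.
\]
The upper bound holds because $W \leq 1$. The lower bound is Chebyshev's association inequality: $e^{-x/(2W)}$ and $e^{-y/(2W)}$ are both nondecreasing in $W$, so their covariance is nonnegative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

At most two of the $\lambda_j$ are nonzero, so Lemma \ref{lm:tail} applies to $H$. Also,
\[
H(4) \geq \p{|g_1| \geq 2} = 0.0455\ldots > \tfrac{1}{22}.
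\]
If $t^2 \leq 4$, then $22H(t^2) > 1$ and we are done. Otherwise, put $u = t^2-4 > 0$. By \eqref{eq:markov} with $a=4$, followed by the upper and then the lower bound of Lemma \ref{lm:tail},
\[
\p{|S| \geq t} \leq \frac{H(u)}{64}\int_0^\infty 3y^2e^{-y/2}\,\dd y = \frac34H(u) \leq \frac34\cdot\frac{H(u+4)}{H(4)} \leq 22\,H(t^2).
\]
This is \eqref{eq:RG} with $C = 22$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:all}}

In high dimensions $H$ may decay on a scale much longer than $1$, so the shift $a$ in \eqref{eq:markov} will now depend on $t$. We use Pr\'ekopa's theorem \cite{Pr}: if $F\colon \R\times\R^m \to [0,\infty)$ is log-concave, then so is $x \mapsto \int_{\R^m} F(x,z)\,\dd z$.

Put $s = t^2$ and $Q = \sum_{j=1}^d\lambda_jg_j^2$. We may assume that $H(s) < \frac17$. Since $H$ is continuous and positive with $H(0)=1$, there is $u \in (0,s)$ such that
\[
H(u) = 7H(s).
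\]
Let $a = s-u$.

\medskip
\noindent\textbf{Claim 1.} We have $a > 2$.

\smallskip
\noindent\textbf{Claim 2.} For all $y \geq 0$, we have $H(s+ay) \leq e^{-2y/3}H(s)$.
\medskip

Claim 1 serves only to prove Claim 2. Granting the latter, we divide \eqref{eq:markov} by $a^3$ and split the integral at $y=a$ to get
\[
\p{|S|^2 \geq s} \leq H(u) + H(s)\int_0^\infty 3(1+y)^2e^{-2y/3}\,\dd y = \Big(7+\frac{153}{4}\Big)H(s) \leq 46\,H(s),
\]
as required.

\begin{proof}[Proof of Claim 1]
Let $q = \p{g_1^2 \geq 2} = 0.157\ldots > \frac17$. For every real $x$,
\[
\p{g_1^2 \geq x+2} \geq q\,\p{g_1^2 \geq x}.
\]
This is Lemma \ref{lm:tail} with $\lambda=0$ if $x \geq 0$, and is obvious if $x<0$. Conditioning on $g_2, \dots, g_d$ gives $H(u+2) \geq qH(u) > H(s)$, so $u+2 < s$.
\end{proof}

\begin{proof}[Proof of Claim 2]
Let $Y$ be an exponential random variable with mean $a$, independent of $Q$. Since $Q$ has no atoms, $Q+Y$ has the continuous density
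\begin{align*}
k(x) &= \frac1a\,\E\big[e^{(Q-x)/a}\1_{\{Q \leq x\}}\big] \\
&= \frac{1}{a(2\pi)^{d/2}}\int_{\R^d}\exp\Big(-\frac xa-\sum_{j=1}^d\Big(\frac12-\frac{\lambda_j}{a}\Big)z_j^2\Big)\1_{\{\sum_j\lambda_jz_j^2 \leq x\}}\,\dd z.
\end{align*}
By Claim 1, $\lambda_j/a < \frac12$ for all $j$, so the integrand is log-concave in $(x,z)$. Two applications of Pr\'ekopa's theorem show that $k$ and then $K(x) = \int_x^\infty k = \p{Q+Y \geq x}$ are log-concave. Thus $r = k/K = -(\log K)'$ is nondecreasing.

Conditioning on $Q$ gives $K = H+ak$, that is, $H = (1-ar)K$. The factor $1-ar$ is positive and nonincreasing, so
\[
\frac{H(s+ay)}{H(s)} \leq \frac{K(s+ay)}{K(s)} \leq e^{-ar(s)y}, \qquad y \geq 0.
\]
Finally, by the choice of $u$,
\[
ak(s) \geq e^{-1}\,\p{u \leq Q \leq s} = \frac6e\,H(s) \geq 2H(s),
\]
and therefore $ar(s) = \dfrac{ak(s)}{H(s)+ak(s)} \geq \dfrac23$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:matrix}}

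We symmetrise and condition on the directions, as in \cite{P16}. Take the sequences $(\e_j)$, $(\xi_j)$ and $(Z_j)$ to be independent, and put $\eta_j = \e_j|Z_j|$. Then $\e_j\xi_j$ is distributed as $\xi_j$, and $\eta_j\xi_j$ as $Z_j$.

The proof of Lemma \ref{lm:moment} used only that the $g_j$ are independent and symmetric with variance $1$, so it applies to the $\eta_j$ as well. Using it with $v_j = A_j\xi_j$, conditionally on $(\xi_j)$, we obtain \eqref{eq:markov} for $S = \sum_j A_j\xi_j$ and $G = \sum_j A_jZ_j$. The proof of Theorem \ref{thm:all} needs only \eqref{eq:markov} and the fact that $G$ is a centred Gaussian vector, so it goes through unchanged. \hfill$\square$

\section{Further remarks}

\subsection{Constants}
The values $22$ and $46$ were chosen to keep the computations short. It is stated in \cite[Section 4.1]{CLT}, without the details, that a longer computation lowers the constant in the plane to $3e^2/4$. The argument above does not reach that value. By \cite{BD}, the best constants in Theorems \ref{thm:plane} and \ref{thm:all} are at least $3.17\ldots$.

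\subsection{Log-concavity in higher dimensions}
The route to Theorem \ref{thm:all} suggested in \cite[Section 4.2]{CLT} goes through log-concavity of the density of $|G|$ to the right of $(\E|G|^2)^{1/2}$. In this exact form, that property fails. Take the eigenvalues $1, \frac1m, \dots, \frac1m$, with $\frac1m$ repeated $m$ times. Then $\E|G|^2 = 2$, and as $m \to \infty$, $|G|$ converges in law to $(g_1^2+1)^{1/2}$. The density of the limit is proportional to $x(x^2-1)^{-1/2}e^{-x^2/2}$ on $(1,\infty)$, and its logarithm has second derivative $\frac32>0$ at $x=\sqrt2$. Weak limits of log-concave probability measures are log-concave, so for large $m$ the density of $|G|$ is not log-concave on $(\sqrt2,\infty)$. Adding the exponential variable $Y$ in Claim 2 avoids this obstacle.

\end{document}
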